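\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\one}{\mathbf{1}}

\title[The effective medium of a cluster of nanoparticles]{A Short Proof of the
Effective Medium Approximation for a Cluster of Moderately Contrasting
Nanoparticles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A bounded domain of $\RR^3$ is filled with anisotropic particles of diameter $a$,
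one in each cube of side $\delta=c_ra$. Cao and Sini proved that, as $a\to0$, the
electromagnetic far-field of this cluster agrees up to $O(c_r^{-6})$ with that of
a homogeneous medium whose contrasts are $c_r^{-3}$ times the polarization tensors
of the reference shape. We give a short and self-contained proof of their theorem,
under weaker assumptions.

The proof averages the Lippmann--Schwinger equation of the cluster over the cubes
and compares the result, in $L^2$, with the equation of the effective medium. It
uses no Foldy--Lax approximation, no regularity theory and no lattice sums.

\medskip
\noindent{\bf Keywords}: Maxwell system, effective medium, polarization tensors,
volume integral equations.

\medskip
\noindent{\bf AMS subject classification}: 35Q60; 35B27; 78A45.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}

The idea that a dilute cloud of small particles acts as a homogeneous material,
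determined to first order by the polarizability of one particle, goes back to
Mossotti, Clausius and Maxwell. For static conduction it is justified in
\cite[Section 1.7]{JKO} for periodic arrays, by G\'erard-Varet \cite{GV} for more
general configurations of spheres, and by Duerinckx and Gloria \cite{DG} for
stationary random ones.

For waves, the usual approach follows Foldy \cite{Fo} and first replaces the
particles by interacting point scatterers. Bouzekri and Sini \cite{BS} justified
this step for the Maxwell system when the distances between the particles are
comparable to their size. Cao and Sini \cite{CS} then derived the effective
permittivity and permeability, with an error estimate for the far-field. Their
proof imports from \cite{BS} the Foldy--Lax approximation and the stability of its
algebraic system. It then inverts the effective Lippmann--Schwinger operator in
H\"older spaces, and compares the discrete and continuous systems by means of
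lattice sums and a count of the cubes near the boundary. H\"older regularity is
also central to the later work \cite{CGS} on highly contrasting particles.

Here we prove the main theorem of \cite{CS} without any of these steps, and
without using any result of \cite{BS} or \cite{CS}. The tools are classical. The
Lippmann--Schwinger equation is posed in $L^2$, as in Kirsch and Lechleiter
\cite{KL}, and its static part is a nonnegative contraction, see Friedman and
Pasciak \cite{FP}. The interaction between different particles is bounded by
Onsager's device \cite{On} of spreading the sources over disjoint balls. Related
bounds, based on the continuity of singular integrals, are used for suspensions by
G\'erard-Varet and Hillairet \cite{GVH} and by Hillairet and Wu \cite{HW}. Our
contribution is to observe that, after an averaging over the cubes, these tools
are all that is needed.

\subsection{The scattering problem for a cluster of nanoparticles}

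Let $D=\bigcup_{m=1}^MD_m$ be a union of disjoint bounded open sets, the
particles. The relative permittivity $\epsilon_r$ and permeability $\mu_r$ are
equal to $I$ outside $D$. The incident wave is
\[
E^{in}(x)=\eta\,e^{ik\theta\cdot x},\qquad H^{in}=\theta\times E^{in},\qquad
|\theta|=|\eta|=1,\quad \eta\cdot\theta=0 .
\]
The total fields $E,H\in H_{\rm loc}(\curl,\RR^3)$ solve
\begin{equation}\label{model}
\begin{cases}
\curl E-ik\mu_rH=0,\quad \curl H+ik\epsilon_rE=0\quad\text{in }\RR^3,\\
(E-E^{in},H-H^{in})\ \text{satisfies the Silver--M\"uller radiation condition.}
\end{cases}
\end{equation}
This formulation includes the transmission conditions on $\partial D$. The
far-field is defined by
$(E-E^{in})(x)=|x|^{-1}e^{ik|x|}\big(E^\infty(\hat x)+O(|x|^{-1})\big)$, where
$\hat x=x/|x|$.

The electric polarization tensor of $D_m$ is the matrix given, for $\xi\in\CC^3$,
by
\begin{equation}\label{tensor}
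[P^{\epsilon_r}_{D_m}]\,\xi=\int_{D_m}(\epsilon_r-I)\nabla V\,dx,
\end{equation}
where $V\in H^1_{\rm loc}(\RR^3)$ solves
$\dv\big((I+\one_{D_m}(\epsilon_r-I))\nabla V\big)=0$ and $V-\xi\cdot x\to0$ at
infinity. The magnetic tensor $[P^{\mu_r}_{D_m}]$ is defined in the same way.

We consider a family of clusters indexed by $a\to0$. In the following assumptions,
$k$, $\Omega$, $c_r$, the bounds in II and the matrices in IV do not depend
on~$a$.

\smallskip
I. \emph{The background.} The wave number $k$ is positive.

\smallskip
II. \emph{The materials.} The matrices $\epsilon_r,\mu_r$ are measurable, real and
symmetric, and
\[
c_\infty^{\epsilon-}I\le\epsilon_r-I\le c_\infty I,\qquad
c_\infty^{\mu-}I\le\mu_r-I\le c_\infty I\qquad\text{in }D,
\]
with positive constants. We put
$c_-:=\max\{c_\infty^{\epsilon-},c_\infty^{\mu-}\}$.

\smallskip
III. \emph{The distribution.} The particles have diameter at most $a$ and lie in a
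bounded open set $\Omega$ of unit volume. Let $\delta=c_ra$ with $c_r\ge1$. There
are disjoint cubes $\Omega_m\supset D_m$ of side $\delta$ and points $z_m\in D_m$
such that
\[
|z_m-z_j|\ge\delta\quad(m\ne j),\qquad
\Big|\Omega\setminus\bigcup_m\Omega_m\Big|\to0\quad\text{as }a\to0 .
\]

IV. \emph{The shapes.} For every $m$, we have
$[P^{\epsilon_r}_{D_m}]=a^3[P_0^{\epsilon_r}]$ and
$[P^{\mu_r}_{D_m}]=a^3[P_0^{\mu_r}]$.

\begin{remark}
The assumptions of \cite{CS} imply I--IV. There, the coefficients are
$W^{1,\infty}$, the particles are Lipschitz, $\partial\Omega$ is $C^{1,\alpha}$,
and the cubes are periodic and cover $\Omega$ up to a volume $O(\delta)$. The
letter $\delta$ denotes in \cite{CS} both the side of the cubes and the least
distance between the particles. It is the side of the cubes that fixes the density
of the cluster. Our condition $|z_m-z_j|\ge\delta$ holds if the particles are
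$\delta$ apart, and also if they are placed on a cubic lattice of step $\delta$.
\end{remark}

\subsection{Main results}

The effective medium is
\begin{equation}\label{effective}
\mathring\epsilon_r=I+c_r^{-3}[P_0^{\epsilon_r}]\one_\Omega,\qquad
\mathring\mu_r=I+c_r^{-3}[P_0^{\mu_r}]\one_\Omega ,
\end{equation}
and $E^\infty_{\rm eff}$ is the far-field of \eqref{model} with these
coefficients. We write $|\cdot|$ for the operator norm of a matrix and $C$ for
absolute constants, and we set
\[
\lambda:=\max\big\{|[P_0^{\epsilon_r}]|,|[P_0^{\mu_r}]|\big\},\qquad
\phi:=\sup\frac{|D_m|}{\delta^3}\le c_r^{-3}.
\]
The supremum is taken over all the particles of the family.

\begin{theorem}\label{main}
Assume {\rm I--IV} and
\begin{equation}\label{small}
(k+k^2)\,c_\infty\,\phi\le1 .
\end{equation}
Then \eqref{model} is uniquely solvable for the effective medium and, when $a$ is
small, for the cluster. Moreover,
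\begin{equation}\label{estimate}
\limsup_{a\to0}\ \sup_{|\hat x|=1}
\big|E^\infty(\hat x)-E^\infty_{\rm eff}(\hat x)\big|
\le Ck^2\Big(1+\frac{c_\infty}{c_r^{3}}\Big)
\Big(\lambda+\frac{c_\infty}{c_r}\Big)^2c_r^{-6}.
\end{equation}
\end{theorem}

This contains the theorem of Cao and Sini, which is stated with the following
constants. The number $\lambda^+_{(\epsilon_r,\mu_r)}\ge\lambda$ is an upper bound
for the two tensors. For $\gamma=\epsilon_r,\mu_r$,
\[
c_{P_0}^{\gamma}=|[P_0^\gamma]|,\qquad c_0^{\gamma,-1}=|[P_0^\gamma]^{-1}|,\qquad
c_0^\gamma=|[C^{\rm T}_\gamma]|,
\]
where $[C^{\rm T}_\gamma]=[P_0^\gamma](I-c_r^{-3}K^0[C^{\rm T}_\gamma])$ and $K^0$
is a fixed numerical matrix, whose value plays no role here. Finally,
$g(\alpha,k)=k^{3+\alpha}+k^3+k^2+k+1$ with $\alpha\in(0,1)$.

\begin{corollary}[{\cite[Theorem 1.5]{CS}}]\label{cor}
Let $c_\wedge>0$ be arbitrary and let $c_{\rm reg}\ge\max\{1,c_\wedge^{-2}\}$.
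Assume {\rm I--IV} and
\begin{equation}\label{CShyp}
c_r\ge\frac{2c_\wedge kc_\infty^2}{c_-},\qquad
g(\alpha,k)\,c_{\rm reg}\,c_r^{-3}\lambda<1 .
\end{equation}
Then, for small $a$ and uniformly in $\hat x$,
\begin{equation}\label{CSest}
E^\infty(\hat x)-E^\infty_{\rm eff}(\hat x)=O\Big(k\lambda^+_{(\epsilon_r,\mu_r)}
(c_0^{\epsilon_r}+c_0^{\mu_r})
\big(kc_{P_0}^{\epsilon_r}c_0^{\epsilon_r,-1}+c_{P_0}^{\mu_r}c_0^{\mu_r,-1}\big)
c_r^{-6}\Big).
\end{equation}
The implied constant is at most
$C(1+c_\infty c_r^{-3})(1+c_\infty\lambda^{-1}c_r^{-1})^2$.
\end{corollary}

\begin{remark}
In \cite{CS}, $c_\wedge$ is an unspecified absolute constant and
$c_{\rm reg}\ge1$ is an unspecified constant depending on $\alpha$ and $\Omega$.
The corollary shows that this dependence is not needed. The implied constant in
\cite{CS} depends on the a priori bounds on the materials, since it absorbs a
Foldy--Lax remainder of order $c_r^{-7}$. Ours is at most
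$C(1+c_\infty)(1+c_\infty/\lambda)^2$ for all $c_r\ge1$, and it is absolute once
$c_r\ge\max\{c_\infty^{1/3},c_\infty/\lambda\}$. As in the statement of
\cite{CS}, the smallness of $a$ is not quantified. The H\"older regularity
obtained there along the way is neither used nor reproved.
\end{remark}

\subsection{An outline of the arguments}

Our unknown is the polarization $p=((\epsilon_r-I)E,(\mu_r-I)H)$. In $\Omega$, it
radiates the field $-\Gamma p+Kp$, where $\Gamma$ is an orthogonal projection and
$K$ is compact. Let $A$ be the operator of averaging over the cubes. By
compactness, $Kp$ may be replaced by $KAp$ as $a\to0$. The action of $\Gamma$
within each particle is inverted exactly, and after averaging this inverse becomes
the effective contrast $\mathring Q$, which has size $c_r^{-3}$. As a result, both
$Ap$ and the polarization $\mathring p$ of the effective medium solve
\[
v=\mathring Q\,\big((E^{in},H^{in})+Kv\big)
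\]
up to one error term each. For $\mathring p$ the error is
$\mathring Q\Gamma\mathring p$, which is plainly of order $c_r^{-6}$. For $Ap$ it
comes from the static interaction between different particles, and Onsager's
device shows that it has the same order.

Section \ref{sec-LS} sets up the integral equation and solves it in $L^2$. Section
\ref{sec-main} proves Theorem \ref{main} and Corollary \ref{cor}. The interaction
estimate that is used there is proved in Section \ref{sec-prop}.

\section{The Lippmann--Schwinger equation and $L^2$ bounds for its solution}
\label{sec-LS}

We denote by $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ the inner product and the
norm of $L^2(\RR^3;\CC^6)$, and we use $\|\cdot\|$ for operator norms as well. The
space $L^2(X)$ consists of the functions that vanish outside $X$. We write
$\chi=\one_D$, $\chi_m=\one_{D_m}$ and $u^{in}=\one_\Omega\,(E^{in},H^{in})$, so
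that $\|u^{in}\|=\sqrt2$.

\subsection{The integral equation for the polarization}

Let $\Phi_k(x)=e^{ik|x|}/(4\pi|x|)$. For a compactly supported $p=(p^e,p^h)$ in
$L^2$, define
\[
Gp=\begin{pmatrix}k^2+\nabla\dv& ik\curl\\ -ik\curl& k^2+\nabla\dv\end{pmatrix}
\begin{pmatrix}\Phi_k*p^e\\ \Phi_k*p^h\end{pmatrix}.
\]
It is standard that $(E,H)=Gp$ is the unique radiating solution in
$H_{\rm loc}(\curl,\RR^3)$ of
\[
\curl E-ikH=ikp^h,\qquad \curl H+ikE=-ikp^e .
\]
Indeed, these equations follow from $\curl\curl=\nabla\dv-\Delta$ and
$(\Delta+k^2)\Phi_k*p=-p$, and an entire radiating solution of the homogeneous
system vanishes \cite[Chapter 6]{CK}. Hence, with
$Q=\diag(\epsilon_r-I,\mu_r-I)$, problem \eqref{model} is equivalent to
$(E,H)=(E^{in},H^{in})+Gp$ and $p=Q(E,H)$. The expansion of $\Phi_k$ at infinity
gives
\begin{equation}\label{far}
E^\infty(\hat x)=\frac{k^2}{4\pi}\int_\Omega e^{-ik\hat x\cdot y}
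\big(\hat x\times(p^e(y)\times\hat x)-\hat x\times p^h(y)\big)\,dy .
\end{equation}

Let $\Gamma v=-\nabla\dv(\Phi_0*v)$, acting separately on the electric and the
magnetic components. This is the Fourier multiplier with symbol
$\zeta\zeta^{\rm T}/|\zeta|^2$, so it is an orthogonal projection in $L^2(\RR^3)$.
Put $K=\one_\Omega(G+\Gamma)\one_\Omega$ and
$\mathring Q=c_r^{-3}\diag([P_0^{\epsilon_r}],[P_0^{\mu_r}])$. The matrix
$\mathring Q$ has norm $\lambda c_r^{-3}$, and it is positive definite by Lemma
\ref{lem-R} below. The two scattering problems are therefore equivalent to
\begin{align}
Q^{-1}p+\Gamma p&=u^{in}+Kp\quad\text{in }D, & p&\in L^2(D),\label{LS}\\
\mathring Q^{-1}\mathring p+\Gamma\mathring p&=u^{in}+K\mathring p
\quad\text{in }\Omega, & \mathring p&\in L^2(\Omega),\label{LSeff}
\end{align}
and $E^\infty_{\rm eff}$ is given by \eqref{far} with $\mathring p$ in place
of $p$.

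\begin{lemma}\label{lem-K}
The operator $K$ is compact, and $\|K\|\le\frac23(k+k^2)$.
\end{lemma}

\begin{proof}
With $r=|x|$, write $4\pi(\Phi_k-\Phi_0)=h(r)=ik\int_0^1e^{iktr}\,dt$. Then
$|h'|\le k^2/2$ and $rh''+2h'=-k^2e^{ikr}$. Since $h'$ is bounded, the
distributional Hessian of $h(|x|)$ has no singular part at the origin. The
diagonal blocks of $G+\Gamma$ are thus convolutions with
\[
k^2\Phi_kI+\nabla\nabla(\Phi_k-\Phi_0)
=\frac{-2h'\,\hat x\hat x^{\rm T}+(k^2e^{ikr}+h')(I-\hat x\hat x^{\rm T})}{4\pi r},
\]
which has norm at most $2k^2/(4\pi r)$. The kernels of the off-diagonal blocks have
norm at most $k|\nabla\Phi_k|\le k(1+kr)/(4\pi r^2)$. So the kernel of $G+\Gamma$
is bounded by $(k+3k^2r)/(4\pi r^2)$. This function decreases in $r$, and the ball
of radius $2/3$ has volume larger than $1$. Its integral over any set of unit
volume is therefore at most
\[
\int_0^{2/3}(k+3k^2r)\,dr=\tfrac23(k+k^2),
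\]
and Schur's test gives the bound on $\|K\|$. By the same test, $K$ is the norm
limit, as $s\to0$, of the Hilbert--Schmidt operators obtained by restricting its
kernel to $|x-y|>s$.
\end{proof}

\subsection{Cell averages and polarization tensors}

The averaging operator
\[
Av=\sum_m\one_{\Omega_m}\,\delta^{-3}\int_{\Omega_m}v\,dx
\]
is an orthogonal projection. Since $Av$ is constant on each cube and
$|D_m|\le\phi|\Omega_m|$, we have
\begin{equation}\label{chiA}
\|A\chi\|=\|\chi A\|\le\phi^{1/2}.
\end{equation}

\begin{lemma}\label{lem-A}
As $a\to0$, $\|v-Av\|\to0$ uniformly for $v$ in any compact subset of
$L^2(\Omega)$. In particular, $\|K-AK\|\to0$ and $\|K-KA\|\to0$.
\end{lemma}

\begin{proof}
For $v\in C_c(\Omega)$, the convergence follows from uniform continuity and
$|\Omega\setminus\bigcup_m\Omega_m|\to0$. Since $\|A\|\le1$, it extends by density
to $L^2(\Omega)$ and is uniform on compact sets. Apply this to the images of the
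unit ball under $K$ and $K^*$.
\end{proof}

The static problem for the single particle $D_m$ is governed by the self-adjoint
operator $T_m=Q^{-1}+\chi_m\Gamma\chi_m\ge c_\infty^{-1}$ on $L^2(D_m)$. Set
\[
R=\sum_mT_m^{-1}\chi_m .
\]
Then $R$ is self-adjoint, $R=\chi R\chi$ and $\|R\|\le c_\infty$.

\begin{lemma}\label{lem-R}
We have $ARA=\mathring QA$. The matrix $\mathring Q$ is Hermitian and positive
definite, and
\begin{equation}\label{twosided}
(1+1/c_-)^{-1}\phi\le\lambda c_r^{-3}\le c_\infty\phi .
\end{equation}
\end{lemma}

\begin{proof}
With $V$ as in \eqref{tensor}, put $q=\chi_m(\epsilon_r-I)\nabla V$. Then
$-\Delta V=\dv q$, so $\nabla V=\xi-\Gamma q$. This means that
$(\epsilon_r-I)^{-1}q+\Gamma q=\xi$ in $D_m$. The same holds for $\mu_r$. Hence IV
says that
\[
\delta^{-3}\int_{D_m}T_m^{-1}\xi\,dx=\mathring Q\,\xi\qquad(\xi\in\CC^6),
\]
which is the identity $ARA=\mathring QA$. On the electric components we have
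$c_\infty^{-1}\le T_m\le1+1/c_\infty^{\epsilon-}$. Inverting and testing with
constant vectors, we get
\[
(1+1/c_\infty^{\epsilon-})^{-1}\,\delta^{-3}|D_m|\,I
\le c_r^{-3}[P_0^{\epsilon_r}]\le c_\infty\,\delta^{-3}|D_m|\,I .
\]
This and its magnetic analogue give the remaining claims.
\end{proof}

\subsection{Solvability}

\begin{lemma}\label{lem-solve}
Assume \eqref{small}. Then \eqref{LSeff} and, for small $a$, \eqref{LS} have unique
solutions, and
\begin{equation}\label{apriori}
\|\mathring p\|\le6\lambda c_r^{-3},\qquad \|p\|\le6c_\infty c_r^{-3/2}.
\end{equation}
\end{lemma}

\begin{proof}
Lemma \ref{lem-A} and \eqref{chiA} give $\|\chi K\chi\|\le\phi\|K\|+o(1)$ and
$\|\chi u^{in}\|\le(2\phi)^{1/2}+o(1)$. By \eqref{twosided}, Lemma \ref{lem-K} and
\eqref{small},
\begin{equation}\label{contraction}
|\mathring Q|\,\|K\|\le c_\infty\phi\,\|K\|\le\tfrac23 .
\end{equation}
Since $\Gamma\ge0$, for small $a$ and $v\in L^2(D)$ we obtain
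\[
\operatorname{Re}\langle(Q^{-1}+\Gamma-K)v,v\rangle
\ge\big(c_\infty^{-1}-\|\chi K\chi\|\big)\|v\|^2\ge(4c_\infty)^{-1}\|v\|^2 .
\]
By the Lax--Milgram lemma, \eqref{LS} has a unique solution, and
$\|p\|\le4c_\infty\|\chi u^{in}\|\le6c_\infty\phi^{1/2}$ for small $a$. In the same
way, the form of \eqref{LSeff} is coercive on $L^2(\Omega)$ with constant
$|\mathring Q|^{-1}-\|K\|\ge(3|\mathring Q|)^{-1}$, so that
$\|\mathring p\|\le3\sqrt2\,|\mathring Q|$.
\end{proof}

\section{The effective medium and the far-field error}\label{sec-main}

The static interaction between different particles is described by the operator
\[
W=\sum_{m\ne j}\chi_m\Gamma\chi_j .
\]
We need the following bound, which is proved in Section \ref{sec-prop}.

\begin{proposition}\label{prop}
For all $v,w\in L^2(D)$,
\[
|\langle Wv,w\rangle|\le C\,N(v)N(w),\qquad\text{where}\quad
N(v):=\|Av\|+c_r^{-5/2}\|v\| .
\]
\end{proposition}

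\begin{proof}[Proof of Theorem \ref{main}]
Unique solvability is given by Lemma \ref{lem-solve}. Put
\[
d=\|Ap-\mathring p\|,\qquad \tau=\lambda c_r^{-3}+c_\infty c_r^{-4}.
\]
Below, $o(1)$ denotes numbers, or functions in $L^2$, that tend to zero with $a$.

\smallskip
(i) \emph{The averaged equation.} Equation \eqref{LS} reads
$\sum_mT_m\chi_mp=\chi(u^{in}+Kp)-Wp$, that is,
\[
p=R(u^{in}+Kp)-RWp .
\]
Since $\|p\|$ is bounded, Lemma \ref{lem-A} shows that the three functions
$u^{in}+Kp$, $A(u^{in}+Kp)$ and $u^{in}+KAp$ differ by $o(1)$. Applying $A$ and
using $ARA=\mathring QA$, we get
\[
Ap=\mathring Q(u^{in}+KAp)-ARWp+o(1).
\]
On the other hand, \eqref{LSeff} reads
\[
\mathring p=\mathring Q(u^{in}+K\mathring p)-\mathring Q\one_\Omega\Gamma\mathring p .
\]
We subtract the two equations. By \eqref{contraction}, \eqref{apriori} and
$\|\Gamma\|\le1$,
\begin{equation}\label{d1}
\tfrac13\,d\le6\tau^2+\|ARWp\|+o(1).
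\end{equation}

(ii) \emph{The interaction term.} Let $\|v\|=1$. By Lemma \ref{lem-R} and
\eqref{chiA},
\[
N(RAv)\le|\mathring Q|+c_r^{-5/2}c_\infty\phi^{1/2}\le\tau .
\]
By \eqref{apriori}, $N(p)\le d+\|\mathring p\|+c_r^{-5/2}\|p\|\le d+6\tau$. Since
$\langle ARWp,v\rangle=\langle Wp,RAv\rangle$, Proposition \ref{prop} gives
$\|ARWp\|\le C\tau(d+6\tau)$. So \eqref{d1} becomes
\[
d\le C_1\tau^2+C_1\tau d+o(1)
\]
with an absolute constant $C_1$. As $C_1\tau\le\frac12+\frac12C_1^2\tau^2$, this
implies $d\le C\tau^2(1+d)+o(1)$. On the right-hand side we insert the crude bound
$d\le\phi^{1/2}\|p\|+\|\mathring p\|\le12c_\infty c_r^{-3}$, which follows from
\eqref{chiA}, \eqref{twosided} and \eqref{apriori}. We obtain
\begin{equation}\label{d2}
d\le C(1+c_\infty c_r^{-3})\,\tau^2+o(1).
\end{equation}

(iii) \emph{The far-field.} The functions
$\psi_{\hat x}(y)=\one_\Omega(y)e^{-ik\hat x\cdot y}$, $|\hat x|=1$, have norm $1$
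and form a compact subset of $L^2(\Omega)$. By Lemma \ref{lem-A}, uniformly in
$\hat x$,
\[
\Big|\int\psi_{\hat x}\,(p-\mathring p)\Big|
=\Big|\int\psi_{\hat x}\,(Ap-\mathring p)+\int(\psi_{\hat x}-A\psi_{\hat x})\,p\Big|
\le d+o(1).
\]
Hence \eqref{far} gives
$|E^\infty(\hat x)-E^\infty_{\rm eff}(\hat x)|\le k^2d+o(1)$, and \eqref{estimate}
follows from \eqref{d2}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We first check \eqref{small}. Let $t=kc_\infty^2/c_-$, so that $kc_\infty\le t$.
The first condition in \eqref{CShyp} gives $t\le\frac12c_{\rm reg}^{1/2}c_r$. Since
$c_r\ge1$ and $c_{\rm reg}\ge1$, it follows that
$(t^2+kt)c_r^{-3}\le\frac12c_{\rm reg}(1+k)$. We bound one factor $\phi$ by
$c_r^{-3}$ and the other by \eqref{twosided}:
\[
\big((k+k^2)c_\infty\phi\big)^2
\le(1+k)^2\,(t^2+kt)c_r^{-3}\,\lambda c_r^{-3}
\le\tfrac12(1+k)^3c_{\rm reg}\,\lambda c_r^{-3}<1 .
\]
The last step uses $\frac12(1+k)^3\le(1+k)(1+k^2)\le g(\alpha,k)$. So Theorem
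\ref{main} applies.

Next, $[P_0^\gamma]=(I+c_r^{-3}[P_0^\gamma]K^0)[C^{\rm T}_\gamma]$ and
$\lambda c_r^{-3}<1$, whence $\lambda\le C(c_0^{\epsilon_r}+c_0^{\mu_r})$. Also
$\lambda\le\lambda^+_{(\epsilon_r,\mu_r)}$ and
$c_{P_0}^{\epsilon_r}c_0^{\epsilon_r,-1}\ge1$. Thus $k^2\lambda^2c_r^{-6}$ is at
most $C$ times the argument of the Landau symbol in \eqref{CSest}. For small $a$,
the far-field error is at most twice the right-hand side of \eqref{estimate}. This
proves \eqref{CSest} with the stated constant.
\end{proof}

\section{Proof of Proposition \ref{prop}}\label{sec-prop}

If $U_1,\dots,U_M$ are disjoint measurable sets, the self-adjoint operators
$\Gamma$ and $\sum_m\one_{U_m}\Gamma\one_{U_m}$ both lie between $0$ and $I$. Their
difference therefore has norm at most $1$. Hence, for any $f_m,g_m\in L^2(U_m)$,
\begin{equation}\label{offdiag}
\Big|\sum_{m\ne j}\langle\Gamma f_j,g_m\rangle\Big|
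\le\Big(\sum_m\|f_m\|^2\Big)^{1/2}\Big(\sum_m\|g_m\|^2\Big)^{1/2}.
\end{equation}
The choice $U_m=D_m$ gives $\|W\|\le1$, which proves the proposition for $c_r<4$.

Now let $c_r\ge4$, so that $a\le\delta/4$ and
$\operatorname{dist}(D_m,D_j)\ge\delta/2$ for $m\ne j$. Fix a real radial function
$\rho_1\in C_c^\infty(B(0,1/4))$ of integral $1$, and put
$\rho=\delta^{-3}\rho_1(\cdot/\delta)$. Write $v_m=\chi_mv$ and $w_m=\chi_mw$.

The field $\Gamma v_j=-\nabla\dv(\Phi_0*v_j)$ is harmonic outside
$\overline{D_j}$. The function $\rho*\rho$ is radial, has integral $1$ and has
compact support in $B(0,\delta/2)$. By the mean value property,
$\rho*\rho*\Gamma v_j=\Gamma v_j$ in $D_m$ for $m\ne j$. Convolution with $\rho$ is
self-adjoint and commutes with $\Gamma$, so
\[
\langle\Gamma v_j,w_m\rangle=\langle\Gamma(\rho*v_j),\rho*w_m\rangle\qquad(m\ne j).
\]
The functions $\rho*v_m$ and $\rho*w_m$ are supported in the balls
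$U_m=B(z_m,\delta/2)$, which are disjoint. By \eqref{offdiag},
\begin{equation}\label{smeared}
|\langle Wv,w\rangle|
\le\Big(\sum_m\|\rho*v_m\|^2\Big)^{1/2}\Big(\sum_m\|\rho*w_m\|^2\Big)^{1/2}.
\end{equation}
To bound these sums, we write
\[
\rho*v_m=\rho(\cdot-z_m)\int_{D_m}v\,dy
+\int_{D_m}\big(\rho(\cdot-y)-\rho(\cdot-z_m)\big)v(y)\,dy .
\]
We have $\|\rho\|\le C\delta^{-3/2}$ and, for $y\in D_m$,
$\|\rho(\cdot-y)-\rho(\cdot-z_m)\|\le a\|\nabla\rho\|\le Ca\delta^{-5/2}$.
Moreover, $\delta^{-3/2}\big|\int_{D_m}v\big|=\|\one_{\Omega_m}Av\|$ and
$\int_{D_m}|v|\le a^{3/2}\|v_m\|$. Therefore
\[
\|\rho*v_m\|\le C\big(\|\one_{\Omega_m}Av\|+c_r^{-5/2}\|v_m\|\big).
\]
Squaring and summing over $m$, we bound the first factor in \eqref{smeared} by
$CN(v)$. The second factor is bounded by $CN(w)$ in the same way. \qed

\end{document}
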